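\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[top=0.9in,left=0.95in,right=0.95in,bottom=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathds{1}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

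\title{A short proof of gap filling for $\Z_2$-insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot, Shapiro and Zhu showed that an interface between two planar $\Z_2$-insulators of different Fu--Kane--Mele index has no gap at the Fermi energy, provided that each side contains arbitrarily large balls. We give a short, self-contained proof. If two insulators nearly agree on a large ball, then an explicit $2\times2$ unitary matrix of functions nearly commutes with their direct sum. An energy inequality and a rank count then force their indices to be equal. The argument uses no traces, no resolvent estimates and no index theorem, and its constants are explicit.
\end{abstract}

\maketitle

\section{Introduction}

When two insulators in different topological phases are put in contact, states appear at energies that are forbidden in both. For straight interfaces this follows from the bulk-edge correspondence; see \cite{GP13,FSSWY20} for the time-reversal-invariant case. For Hall insulators, curved interfaces were treated by Ludewig--Thiang \cite{LT22} using coarse geometry, and by Drouot--Zhu \cite{DZ23} using the Kubo formula.

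Drouot, Shapiro and Zhu \cite{DSZ25} proved the corresponding theorem for the $\Z_2$-insulators of \cite{KM05,FKM07}. Their only geometric hypothesis is that both materials contain arbitrarily large balls. The hard part of their proof is to show that the index is determined by the Hamiltonian on one large ball, wherever that ball is located.

This note proves the same theorem by an elementary argument. We never compute an individual index. We couple two insulators through the ball on which they agree, and observe that the sum of their indices is even. Apart from the spectral theorem and Schur's test, we use only the fact that an antisymmetric matrix has even rank.

\subsection{Time-reversal-invariant insulators}
We work in the setting of \cite{DSZ25}. Fix an anti-unitary operator $\Theta$ on $\ell^2(\Z^2,\C^d)$ that satisfies $\Theta^2=-\1$ and commutes with both position operators. Then $\Theta$ preserves the fiber over each site, so multiplication by a bounded function $\varphi:\Z^2\to\C$ obeys
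\begin{equation}\label{eq:conj}
\Theta\varphi\,\Theta^{-1}=\overline{\varphi}.
\end{equation}

\begin{definition}
A bounded selfadjoint operator $H$ on $\ell^2(\Z^2,\C^d)$ is \emph{local} if $|H(x,y)|\le\nu^{-1}e^{-2\nu|x-y|}$ for some $\nu>0$ and all $x,y\in\Z^2$. It is \emph{$\Theta$-invariant} if $\Theta H=H\Theta$, and \emph{insulating at $E_F$} if $E_F\notin\Spec(H)$.
\end{definition}

Locality will enter only through the finiteness of
\[
\Lambda(H):=\sup_{x\in\Z^2}\ \sum_{y\in\Z^2}|x-y|\,|H(x,y)|.
\]

\begin{definition}[\cite{SB15}]
Suppose that $H$ has the three properties above. Let $P=\1_{(-\infty,E_F)}(H)$, and let $L$ be multiplication by $e^{i\arg(x_1+ix_2)}$, with any value of modulus one at the origin. The \emph{$\Z_2$-index} of $H$ is
\[
\II(H):=\dim\ker\big(PLP+P^\perp\big)\mod 2.
\]
\end{definition}

This kernel is known to be finite-dimensional. Our proof also shows this; see Remark~\ref{rem:finite}.

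\subsection{Interface systems}

\begin{definition}\label{def:interface}
A local, $\Theta$-invariant Hamiltonian $H$ \emph{models an interface at $E_F$} if the following hold for some set $\Omega\subset\R^2$ and some local, $\Theta$-invariant Hamiltonians $H_\pm$.
\begin{enumerate}
\item[(i)] Each of $\Omega$ and $\Omega^c$ contains balls of every radius.
\item[(ii)] Both $H_+$ and $H_-$ are insulating at $E_F$, and $\II(H_+)\ne\II(H_-)$.
\item[(iii)] For some $\nu>0$, the operator $E:=H-\1_\Omega H_+\1_\Omega-\1_{\Omega^c}H_-\1_{\Omega^c}$ satisfies
\[
|E(x,y)|\le\nu^{-1}e^{-\nu\dist(x,\p\Omega)},\qquad x,y\in\Z^2.
\]
\end{enumerate}
\end{definition}

\begin{thm}[{\cite[Theorem 1]{DSZ25}}]\label{thm:main}
If $H$ models an interface at $E_F$, then $E_F\in\Spec(H)$.
\end{thm}

\subsection{Strategy}
We keep the contradiction scheme of \cite{DZ23,DSZ25}: if $H$ had a gap at $E_F$, its index would equal both $\II(H_+)$ and $\II(H_-)$. What changes is the proof of the following statement, which is an explicit form of \cite[Proposition 1]{DSZ25}.

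\begin{proposition}\label{prop:local}
Let $H_1,H_2$ be local and $\Theta$-invariant, with $\dist(E_F,\Spec(H_j))\ge\delta>0$ and $\Lambda(H_j)\le\Lambda$ for $j=1,2$. If some ball $B=\Bb_R(a)$ satisfies
\begin{equation}\label{eq:hyp}
\big\|\1_B(H_1-H_2)\1_B\big\|+\frac{6\Lambda}{R}<2\delta,
\end{equation}
then $\II(H_1)=\II(H_2)$.
\end{proposition}

The idea is as follows. The phase $L$ winds at infinity, so a unimodular function asymptotic to it must vary quickly somewhere. The matrix $L\oplus(-L^*)$ has no net winding. It is asymptotic to a unitary matrix function $U$ that varies slowly everywhere, and whose off-diagonal entries are supported in $B$. Since $H_1\approx H_2$ on $B$, this $U$ nearly commutes with $H_1\oplus H_2$. Hence its compression to the states below $E_F$ is invertible, and this forces $\II(H_1)+\II(H_2)$ to be even.

\subsection{Earlier proofs and sources of the ideas}
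The proof in \cite{DSZ25} uses the Combes--Thomas estimate to place $[P,L]$ in a Schatten class. It then pairs the eigenvalues of $|P^\perp LP|^6$, finds a contour avoiding them, and compares Riesz projections in trace norm. The Atiyah--Singer stability theorem is used to move the center of $L$. The sequel \cite{DSZ26} proves a bulk-edge correspondence for curved interfaces, and obtains absolutely continuous spectrum when both sides contain parabolic regions. Its local determinacy estimate is again a trace-norm and contour argument.

Another route to locality is the spectral localizer of Loring and Schulz-Baldes \cite{LS17}; see also \cite{CS25}. It passes through the theorem of Doll and Schulz-Baldes \cite{DS21}, which expresses $\Z_2$-indices by signs of finite Pfaffians or determinants. Stoiber \cite{St24} used that theorem to prove delocalization at interfaces, even in the mobility gap regime. We need none of these results.

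The ingredients of our argument are classical. Comparing two indices through a region where the operators agree is the idea behind excision and the relative index theorem \cite{GL83}. The matrix $U$ is a version of the usual Bott unitary, and has the same shape as a localizer. Lemma~\ref{lem:parity} is a special case of the stability of the mod $2$ index \cite{AS69,SB15}, for which we include a direct proof. Lemma~\ref{lem:energy} is a relative of the Davis--Kahan $\sin\theta$ theorem \cite{DK70}, proved by estimating the energy of a twisted state as in \cite{LSM61}. Our contribution is to combine them into the proof in \S\ref{sec:local}.

\subsection{Notation}
\begin{itemize}
\item We identify $\R^2$ with $\C$. The ball $\Bb_R(a)\subset\R^2$ is the open disc of center $a$ and radius $R$.
\item For $S\subset\R^2$, $\1_S$ is the projection onto the sites in $S\cap\Z^2$. For a projection $P$, $P^\perp=\1-P$.
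\item $|H(x,y)|$ is the operator norm of the $d\times d$ matrix $H(x,y)$.
\item Inner products are antilinear in the first variable.
\item A bounded operator $A$ is \emph{$\Theta$-odd} if $\Theta A\Theta^{-1}=A^*$. If $A,A'$ are $\Theta$-odd, then so are $A\pm A'$, $AA'A$ and, when it exists, $A^{-1}$.
\end{itemize}

\section{Parity and invertibility}\label{sec:lemmas}

In this section $\HH$ is any Hilbert space, equipped with an anti-unitary $\Theta$ such that $\Theta^2=-\1$.

\begin{lemma}\label{lem:parity}
Let $F$ and $K$ be $\Theta$-odd. If $K$ has finite rank and $F+K$ is invertible, then $\dim\ker F$ is finite and even.
\end{lemma}

\begin{proof}
First, any $\Theta$-odd operator $A$ of finite rank has even rank. Indeed, the bilinear form $\ip{\Theta u}{Av}$ is antisymmetric:
\[
\ip{\Theta u}{Av}=\ip{A^*\Theta u}{v}=\ip{\Theta Au}{v}=\ip{\Theta v}{\Theta^2Au}=-\ip{\Theta v}{Au}.
\]
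It induces a nondegenerate antisymmetric form on $\HH/\ker A$, whose dimension is $\rank A$.

Now let $M=F+K$ and $V=\Ran(M^{-1}K)$. If $Fu=0$, then $u=M^{-1}Ku$, so $\ker F\subset V$. Moreover $F(V)$ is the range of $FM^{-1}K=K-KM^{-1}K$. The rank--nullity theorem for $F|_V$ gives
\[
\dim\ker F=\rank K-\rank\big(K-KM^{-1}K\big).
\]
Both operators on the right are $\Theta$-odd and of finite rank, so both ranks are even.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $H$ be bounded and selfadjoint on $\HH$, with $\dist(E_F,\Spec(H))\ge\delta>0$, and let $P=\1_{(-\infty,E_F)}(H)$. If $U$ is unitary and $\|[H,U]\|<2\delta$, then $PUP+P^\perp$ is invertible.
\end{lemma}

\begin{proof}
We may take $E_F=0$. Then $H\ge\delta\1-cP$, where $c=\delta+\|H\|$. A unit vector $\psi\in\Ran P$ satisfies $\ip{\psi}{H\psi}\le-\delta$, and therefore
\[
\|[H,U]\|\ \ge\ \ip{U\psi}{[H,U]\psi}\ =\ \ip{U\psi}{HU\psi}-\ip{\psi}{H\psi}\ \ge\ 2\delta-c\,\|PU\psi\|^2.
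\]
Thus $PUP$ is bounded below on $\Ran P$. So is its adjoint $PU^*P$, because $\|[H,U^*]\|=\|[H,U]\|$. Hence $PUP$ is invertible on $\Ran P$.
\end{proof}

\section{Local determinacy}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We work on two copies of $\ell^2(\Z^2,\C^d)$, and still write $\Theta$ for $\Theta\oplus\Theta$. Set $H=H_1\oplus H_2$ and $P=\1_{(-\infty,E_F)}(H)=P_1\oplus P_2$. Since $H$ commutes with $\Theta$, so does $P$.

\smallskip
\textit{Step 1: a slowly varying unitary.} Define $f:\Z^2\to\C$ and $g:\Z^2\to[0,1]$ by
\[
(f,g)=\frac{v}{|v|},\qquad v(x)=\big(x-a,\ \max(R-|x-a|,0)\big)\in\C\times\R .
\]
We have $|v|\ge R/\sqrt2$ and $|v(x)-v(y)|\le\sqrt2\,|x-y|$. Any two nonzero Euclidean vectors satisfy
\[
|v-w|^2=\big(|v|-|w|\big)^2+|v|\,|w|\,\Big|\frac{v}{|v|}-\frac{w}{|w|}\Big|^2,
\]
so $f$ and $g$ are Lipschitz with constant $2/R$. Put
\[
U=\begin{bmatrix} f&g\\ g&-\overline f\end{bmatrix},\qquad
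U_\infty=\begin{bmatrix} L&0\\ 0&-L^*\end{bmatrix}.
\]
At each site, both are symmetric unitary $2\times2$ matrices. Outside $B$ we have $g=0$ and $f(x)=(x-a)/|x-a|$. In particular, $U(x)-U_\infty(x)\to0$ as $|x|\to\infty$.

\smallskip
\textit{Step 2: the commutator is small.} For $\varphi\in\{f,\overline f,g\}$, the kernel of $[H_j,\varphi]$ is $H_j(x,y)(\varphi(y)-\varphi(x))$. Since $|H_j(x,y)|=|H_j(y,x)|$, Schur's test gives $\|[H_j,\varphi]\|\le2\Lambda/R$. Next,
\[
[H,U]=\begin{bmatrix}[H_1,f]&0\\0&-[H_2,\overline f]\end{bmatrix}
+\begin{bmatrix}0&D\\-D^*&0\end{bmatrix},\qquad D:=H_1g-gH_2,
\]
and because $g=g\1_B$,
\[
D=[H_1,g]\,\1_B+[H_2,g]\,\1_{B^c}+g\,\1_B(H_1-H_2)\1_B .
\]
Hence, by \eqref{eq:hyp},
\begin{equation}\label{eq:comm}
\|[H,U]\|\le\frac{2\Lambda}{R}+\frac{4\Lambda}{R}+\big\|\1_B(H_1-H_2)\1_B\big\|<2\delta .
\end{equation}

\smallskip
\textit{Step 3: the sum of the indices is even.} Let $U_N(x)$ equal $U(x)$ for $|x|\le N$, and $U_\infty(x)$ for $|x|>N$. Then $U_N$ is unitary, and $\|U_N-U\|\to0$ by Step 1. By \eqref{eq:comm} we can fix $N$ with $\|[H,U_N]\|<2\delta$. Set
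\[
F=PU_\infty P+P^\perp,\qquad K=P(U_N-U_\infty)P .
\]
The operator $K$ has finite rank, and $F+K=PU_NP+P^\perp$ is invertible by Lemma~\ref{lem:energy}. The adjoint of a symmetric matrix is its complex conjugate, so \eqref{eq:conj} shows that $U_N$ and $U_\infty$ are $\Theta$-odd. Therefore $F$ and $K$ are $\Theta$-odd, and $\dim\ker F$ is finite and even by Lemma~\ref{lem:parity}. Finally,
\[
\ker F=\ker\big(P_1LP_1+P_1^\perp\big)\oplus\ker\big(P_2L^*P_2+P_2^\perp\big),
\]
and the second summand is the image of $\ker(P_2LP_2+P_2^\perp)$ under $\Theta$. Thus $\II(H_1)+\II(H_2)=0$ in $\Z_2$.
\end{proof}

\begin{remark}\label{rem:finite}
When $H_1=H_2$, condition \eqref{eq:hyp} holds for large $R$. Step 3 then shows that the kernel defining $\II(H_1)$ is finite-dimensional.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
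Suppose that $E_F\notin\Spec(H)$. Then $\II(H)$ is defined, and
\[
\delta:=\dist\big(E_F,\ \Spec(H)\cup\Spec(H_+)\cup\Spec(H_-)\big)>0 .
\]
Let $\Lambda$ be the largest of $\Lambda(H),\Lambda(H_+),\Lambda(H_-)$. With $\nu$ as in (iii), choose $R$ so large that
\begin{equation}\label{eq:eta}
\eta(R):=(2R+1)^2\,\nu^{-1}e^{-\nu R}+\frac{6\Lambda}{R}<2\delta .
\end{equation}
By (i), there is a point $a$ with $\Bb_{2R}(a)\subset\Omega$. The ball $B=\Bb_R(a)$ contains at most $(2R+1)^2$ sites. All of them lie in $\Omega$, at distance at least $R$ from $\p\Omega$. By (iii) and Schur's test,
\[
\big\|\1_B(H-H_+)\1_B\big\|=\|\1_BE\,\1_B\|\le(2R+1)^2\,\nu^{-1}e^{-\nu R}.
\]
Proposition~\ref{prop:local} now gives $\II(H)=\II(H_+)$. A ball of radius $2R$ in $\Omega^c$ gives $\II(H)=\II(H_-)$ in the same way. This contradicts (ii).
\end{proof}

\section{Balls of bounded radius}

Condition (i) cannot be dropped, as shown in \cite[\S5]{DSZ25}. However, the proof above uses only one ball on each side, so it still bounds the size of a possible gap. Let $\eta(R)$ be as in \eqref{eq:eta}, and note that $\eta(R)=O(1/R)$.

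\begin{corollary}
In Definition~\ref{def:interface}, replace \textup{(i)} by the assumption that $\Omega$ and $\Omega^c$ each contain a ball of radius $2R$. If $\dist(E_F,\Spec(H_\pm))>\eta(R)/2$ for both signs, then
\[
\dist\big(E_F,\Spec(H)\big)\le\eta(R)/2 .
\]
\end{corollary}

\begin{proof}
Otherwise \eqref{eq:eta} holds, and the argument of \S\ref{sec:main} gives $\II(H_+)=\II(H_-)$.
\end{proof}

\begin{thebibliography}{FSSWY20}

\bibitem[AS69]{AS69} M. F. Atiyah and I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969), 5--26.

\bibitem[CS25]{CS25} A. Cerjan and H. Schulz-Baldes, \emph{Detecting local topology with the spectral localizer}, arXiv:2506.14174.

\bibitem[DK70]{DK70} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem[DS21]{DS21} N. Doll and H. Schulz-Baldes, \emph{Skew localizer and $\Z_2$-flows for real index pairings}, arXiv:2101.09226.

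\bibitem[DSZ25]{DSZ25} A. Drouot, J. Shapiro and X. Zhu, \emph{Edge spectrum for truncated $\Z_2$-insulators}, arXiv:2501.13096.

\bibitem[DSZ26]{DSZ26} A. Drouot, J. Shapiro and X. Zhu, \emph{Geometric bulk-edge correspondence for $\Z_2$-topological insulators}, arXiv:2606.27318.

\bibitem[DZ23]{DZ23} A. Drouot and X. Zhu, \emph{Topological edge spectrum along curved interfaces}, arXiv:2311.00918.

\bibitem[FKM07]{FKM07} L. Fu, C. L. Kane and E. J. Mele, \emph{Topological insulators in three dimensions}, Phys. Rev. Lett. \textbf{98} (2007), 106803.

\bibitem[FSSWY20]{FSSWY20} E. Fonseca, J. Shapiro, A. Sheta, A. Wang and K. Yamakawa, \emph{Two-dimensional time-reversal-invariant topological insulators via Fredholm theory}, Math. Phys. Anal. Geom. \textbf{23} (2020), 29.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

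\bibitem[GP13]{GP13} G. M. Graf and M. Porta, \emph{Bulk-edge correspondence for two-dimensional topological insulators}, Comm. Math. Phys. \textbf{324} (2013), 851--895.

\bibitem[KM05]{KM05} C. L. Kane and E. J. Mele, \emph{$\Z_2$ topological order and the quantum spin Hall effect}, Phys. Rev. Lett. \textbf{95} (2005), 146802.

\bibitem[LS17]{LS17} T. Loring and H. Schulz-Baldes, \emph{Finite volume calculation of $K$-theory invariants}, arXiv:1701.07455.

\bibitem[LSM61]{LSM61} E. Lieb, T. Schultz and D. Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Physics \textbf{16} (1961), 407--466.

\bibitem[LT22]{LT22} M. Ludewig and G. C. Thiang, \emph{Cobordism invariance of topological edge-following states}, arXiv:2001.08339.

\bibitem[SB15]{SB15} H. Schulz-Baldes, \emph{$\Z_2$-indices and factorization properties of odd symmetric Fredholm operators}, arXiv:1311.0379.

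\bibitem[St24]{St24} T. Stoiber, \emph{A spectral localizer approach to strong topological invariants in the mobility gap regime}, arXiv:2410.22214.

\end{thebibliography}

\end{document}
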